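# Subanalytic Homeomorphism Groups of Spheres are Simple in Almost All Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the simplicity theorems of Anderson and Thurston to tame topology. We prove that the group of orientation-preserving subanalytic homeomorphisms of $S^n$ is simple for $n=2,3$ and all $n\geq 6$, as is the group of compactly supported subanalytic homeomorphisms of $\mathbb R^n$. In dimension one neither group is simple. We also prove a factorization theorem for definable homeomorphisms in every o-minimal expansion of the real field.

**Contents.** 1 Introduction · 2 Conventions · 3 Shears and Suspensions · 4 Markings of Tame Balls · 5 Comparisons Between Directions · 6 Regular Families are Negligible · 7 Simplicity of Subanalytic Homeomorphism Groups · A Preparation Lemmas · B Approximation Lemmas

## 1 Introduction

In this paper we carry the classical simplicity theorems for transformation groups over to tame topology. Ulam asked, in Problem 29 of the Scottish Book [Mau81], whether the identity component of the homeomorphism group of $S^n$ is simple. It is, by work of Anderson [And58], Fisher [Fis60] and Edwards–Kirby [EK71]. Thurston [Thu74] proved the same for diffeomorphisms, building on work of Epstein, Herman and Mather. We consider the question for *subanalytic* homeomorphisms, which belong to one of the basic examples of the tame topology proposed by Grothendieck [Gro97].

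One might expect an existing proof to adapt, but each contains an infinite process whose output is not tame. Anderson's argument uses infinitely many disjoint copies of a homeomorphism. The smooth arguments solve functional equations whose solutions need not be subanalytic. Moreover, a subanalytic homeomorphism need not be Lipschitz, and its singularities need not be conical.

The closest earlier results concern piecewise linear (PL) homeomorphisms. Epstein [Eps70] proved simplicity in dimension one, and proposed to treat higher dimensions by factoring homeomorphisms into elementary "glides". Nariman [Nar24] proved simplicity for surfaces. We know of no earlier answer for subanalytic homeomorphisms in any dimension. Our main result is the following.

**1.1 Theorem.** *Let $n=2$, $n=3$ or $n\geq 6$. The group of orientation-preserving subanalytic homeomorphisms of $S^n$ and the group of compactly supported subanalytic homeomorphisms of $\mathbb R^n$ are simple.*

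*For $n=1$ neither group is simple, and the second has abelianization $\mathbb Q_{>0}\times\mathbb Q_{>0}$. For $n=4,5$ both are simple provided that the space of smooth pseudo-isotopies of $S^{n-1}$ is connected.*

We do not decide the cases $n=4,5$ unconditionally.

Most of the proof works in any o-minimal structure, where it gives a tame counterpart of Epstein's proposed factorization. A *shear* is a compactly supported homeomorphism of $\mathbb R^n$ that changes only the last coordinate.

**1.2 Theorem.** *Fix an o-minimal expansion of the real field, and let $G_n$ be the group of compactly supported definable homeomorphisms of $\mathbb R^n$. Every element of $G_n$ is the product of a PL homeomorphism and finitely many conjugates of definable shears. If $n\neq 4,5$, the PL factor can be omitted.*

It helps to compare our argument with the smooth case. There one cuts an isotopy into short steps, and a diffeomorphism close to the identity can be built one coordinate at a time. This fails for tame maps, since changing one coordinate at a time introduces folds however small the step. We allow the folds. To a finite-to-one map from a ball to $\mathbb R^n$ we attach a *marking* of the ball, and we study how the marking changes when one coordinate is replaced. This reduces the problem to families of homeomorphisms of an interval, where the necessary infinite processes can be carried out analytically.

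### Outline of the Paper

Section 2 sets conventions, and Section 3 proves some elementary commutator identities. Section 4 defines markings, using Shiota's Hauptvermutung. Section 5 makes the reduction to families of interval maps.

Section 6 is where we need subanalytic maps. Its two functional equations are modelled on Mather's rolling-up construction [Mat74] and on Moser's normal form at a saddle [Mos56]. Only PL homeomorphisms then remain. Section 7 treats them using Cerf's pseudo-isotopy theorem and proves the main theorems. The appendices contain the preparation and approximation results that we need.

## 2 Conventions

### General Conventions

We fix an o-minimal expansion of the real field and call its definable sets and maps *tame*. In Section 6 and Appendix A the structure is $\mathbb R_{\mathrm{an}}$, and "subanalytic" means globally subanalytic. For compact sets this is the usual notion.

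We freely use cell decomposition, triangulation, definable choice, the tame Tietze theorem and dimension theory [vdD98, vdDM96]. The word *nonsingular* means analytic in $\mathbb R_{\mathrm{an}}$ and $C^1$ in other structures. Tame sets and maps are nonsingular outside a closed tame set of smaller dimension. A *tame ball* is a set tamely homeomorphic to a closed cube.

**2.1 Theorem** (Shiota–Yokoi [SY84], Shiota [Shi14]). *Compact polyhedra that are tamely homeomorphic are PL homeomorphic.*

A vector $v\neq0$ is *good* for a compact tame set $W\subseteq\mathbb R^n$ if $W$ contains no segment parallel to $v$. Equivalently, $W\to\mathbb R^n/v$ has finite fibres. If $\dim W<n$, every $v$ outside a tame set of dimension less than $n$ is good [vdD98, Ch. 7, §4].

We often use the following fact. Consider a bounded continuous tame map on the interior of a tame ball. If the closure of its graph has finite fibres, the map extends continuously to the ball, because its limit values at a boundary point form a connected set.

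### Classes of Homeomorphisms

Let $G_n$ be the group of compactly supported tame homeomorphisms of $\mathbb R^n$. Write $A_n$ for its abelianization, with additive notation, and $[g]$ for the *class* of $g$. Let $P_n\subseteq A_n$ be the subgroup of classes of PL elements.

**2.2 Lemma.**

1. *An orientation-preserving tame embedding $\varphi$ of a nonempty open subset of $\mathbb R^n$ in $\mathbb R^n$ agrees with an element of $G_n$ on some nonempty open set.*
2. *Conjugation by an orientation-preserving tame homeomorphism of $\mathbb R^n$ acts trivially on $A_n$.*
3. *Every nontrivial normal subgroup of $G_n$ contains the commutator subgroup.*

*Proof.* Near some point, $\varphi$ is a $C^1$ diffeomorphism. An affine map of positive determinant is a product of affine maps close to the identity, so it agrees with an element of $G_n$ on any given compact set. We may therefore assume that $\varphi(0)=0$ and $D\varphi(0)=1$. Now take $x+\beta(x/\varepsilon)(\varphi(x)-x)$, with $\beta$ a PL bump function and $\varepsilon$ small. This proves (1).

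Any finite subset of $G_n$ can be conjugated to have support in a given open set, so (1) implies (2). Part (3) is the standard argument, as in [Eps70]. If $h$ displaces a ball containing the supports of $a$ and $b$, then $[a,b]=[[a,h],b]$. ∎

By the PL disc theorem [RS72], two orientation-preserving PL embeddings of a PL $n$-ball in $\mathbb R^n$ differ by a PL element of $G_n$. Hence a tame homeomorphism of an oriented PL $n$-ball that fixes the boundary has a well-defined class.

## 3 Shears and Suspensions

Write a shear as $(y,x)\mapsto(y,f_y(x))$. It is *piecewise affine* if there are finitely many continuous tame functions $\varphi_i(y)$ such that $f_y$ is affine on each component of $\mathbb R\setminus\{\varphi_i(y)\}_i$. PL shears are examples.

**3.1 Lemma.** *A piecewise affine shear has class zero. In particular, $P_1=0$.*

*Proof.* A *layer* is a pair $u=(a,a')$ of continuous, nonnegative, compactly supported tame functions on $\mathbb R^{n-1}$ with the same zeros. Layers can be added.

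Given layers $u_i=(a_i,a_i')$, cut the interval $[0,\sum a_i(y)]$ in the proportions $a_i(y)$, and again in the proportions $a_i'(y)$. Mapping corresponding pieces affinely defines a shear. Denote its class by $c(u_1,\dots,u_m)$. Every piecewise affine shear is conjugate to one of these by a fibrewise translation. Indeed, we can enclose its support in a set $\{|x|\leq\lambda(y)\}$ with $\lambda$ compactly supported, and then truncate and sort the $\varphi_i$.

Factoring off a shear supported in two adjacent layers gives
$$c(\dots,u,v,\dots)=c(\dots,u+v,\dots)+c(u,v).$$
It is therefore enough to show that $c=c(u,v)$ vanishes. The same formula shows that replacing adjacent entries $u,v$ by $v,u$ adds $d=c(v,u)-c(u,v)$.

A sequence of equal layers gives the identity, and conjugation by $x\mapsto kx$ gives $c(ku,kv)=c$. Thus the sequence $(u,v,\dots,u,v)$ of $k$ pairs has class $kc$, while $(u,\dots,u,v,\dots,v)$ has class $c$. Hence $kc=c+\binom k2 d$. Taking $k=2$ gives $d=c$, and then $k=3$ gives $c=0$. ∎

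For $g\in G_k$ and $s>0$ put $g_s(z)=s\,g(z/s)$, and put $g_0=\mathrm{id}$. A continuous, compactly supported tame function $\lambda\geq0$ on $\mathbb R^j$ defines a homomorphism
$$T_\lambda:G_k\to G_{j+k},\qquad T_\lambda g(y,z)=(y,g_{\lambda(y)}(z)).$$
The *suspension* $\Sigma$ is the case $j=1$, $\lambda(t)=\max(1-|t|,0)$. It takes shears to shears and PL maps to PL maps.

**3.2 Lemma.**

1. *If $\lambda$ is PL and $j\geq1$, then $[T_\lambda g]$ is an integer multiple of $\Sigma^j[g]$.*
2. *Let $g^\sharp(t,z)=(t,g_{|t|}^{-1}g(z))$ for $|t|\leq1$, extended by the identity. Then $[g^\sharp]=-\Sigma[g]$.*

*Proof.* Comparing fibres shows that
$$T_\lambda g\circ(T_{\min(\lambda,\mu)}g)^{-1}=T_{\max(\lambda,\mu)}g\circ(T_\mu g)^{-1}.$$
Every PL $\lambda$ is a finite maximum of positive parts of concave PL functions. By inclusion and exclusion, we may assume that $\{\lambda>0\}$ is a nonempty open convex polytope.

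We have $\Sigma^j=T_\mu$ for $\mu=\max(1-\sum|y_i|,0)$. After a homeomorphism of $\mathbb R^j$, the functions $\lambda$ and $\mu$ have the same zeros. Suppose $g$ is supported in $\{|z|\leq R\}$. Scale $\{|z|\leq R\lambda\}$ onto $\{|z|\leq R\mu\}$ and extend by radial translation. This conjugates $T_\lambda g$ to $T_\mu g$ and proves (1).

For (2), let $\lambda$ be a trapezoid function equal to $1$ on $[-1,3]$. Then $T_\lambda g\circ(g^\sharp)^{-1}$ is the product of a conjugate of $\Sigma g$, supported in $t\leq0$, and a conjugate of $T_\lambda g$, supported in $t\geq0$. ∎

For $k\in\mathbb Q_{>0}$, let $u_k\in G_1$ be $x^k$ on $[0,1]$ and the identity elsewhere.

**3.3 Lemma.** $\Sigma[u_k]=0$.

*Proof.* We may assume $k>1$. On $Q=[0,1]^2$ define
$$e_1(x,t)=\big(x\max(x,t)^{k-1},\,t\big),\qquad e_2(x,t)=\big(x,\,t\max(x^{1/k},t)^{k-1}\big).$$
The map $e_1$ acts by $u_k$ on the edge $t=0$, and $e_2$ acts by $u_k$ on the edge $x=0$. Each fixes the other three edges. Also $e_2e_1(x,t)=\max(x,t)^{k-1}(x,t)$.

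Glue $M\geq3$ copies of $Q$ cyclically into a disc, identifying the edge $t=0$ of $Q_i$ with the edge $x=0$ of $Q_{i+1}$. Let $h_i$ be $e_1$ on $Q_i$, $e_2$ on $Q_{i+1}$, and the identity elsewhere. The fibre of $u_k^\sharp$ over $t$ is $x\max(x,|t|^{1/k})^{k-1}$. So $h_i$ is conjugate to $u_k^\sharp$, by reparametrizing $t$ on one side of $0$.

The product $h_1\cdots h_M$ is the radial map $r\mapsto r^k$ of the disc, composed with the homeomorphism $(e_2e_1)^{-1}e_1e_2$ of $Q_1$. The classes of these two factors do not depend on $M$. Hence neither does $M[u_k^\sharp]$, and so $[u_k^\sharp]=0$. ∎

## 4 Markings of Tame Balls

In this section and the next, $n\geq2$. We fix a subgroup $N\subseteq A_n$ that contains $P_n+\Sigma A_{n-1}$ and is invariant under conjugation by a reflection.

### An Additive Invariant

Let $\Delta$ be a convex $n$-polytope with a chosen interior point. For an orientation-preserving tame homeomorphism $h$ of $\Delta$, let $Ch$ be the radial extension of $h|_{\partial\Delta}$. Put
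$$\omega(h)=[h\circ(Ch)^{-1}]\in A_n/N.$$
Radial extensions extend further to $\mathbb R^n$, so $\omega$ is a homomorphism by Lemma 2.2. It vanishes on PL maps. Using PL identifications with $\Delta$, we can therefore define $\omega(h)$ for any orientation-preserving tame homeomorphism between oriented PL $n$-balls. It is additive under composition.

**4.1 Lemma.** *Let $\tau*L$ be an $n$-dimensional join, PL embedded in a PL $n$-ball $P$, where $\tau$ is a PL ball of dimension less than $n$. Suppose that $L$ is a PL sphere, or that $L$ is a PL ball and $\tau*\partial L\subseteq\partial P$. Let $g$ be a tame homeomorphism of $\tau$ fixing $\partial\tau$, and let $\hat g$ be $g*\mathrm{id}$, extended by the identity. Then $\omega(\hat g)=0$.*

*Proof.* If $L$ is a sphere, identify it with the boundary of a cross-polytope. Then $\hat g$ is an iterated suspension of $g$.

If $L$ is a ball, $C\hat g$ has the same form as $\hat g$, with $L$ replaced by a cone on $\partial L$. Attach another ball $\tau*\partial L*c$ to the outside of $P$ along $\tau*\partial L$, and extend both maps over it by $g*\mathrm{id}$. Both extensions fall under the first case, and their quotient is $\hat g\circ(C\hat g)^{-1}$. ∎

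A *ball complex* is a finite regular cell complex whose cells are PL balls.

**4.2 Lemma.** *Let $h:P\to Q$ be an orientation-preserving tame homeomorphism of PL $n$-balls. Suppose $P$ is a ball complex and $h$ takes each cell onto a polyhedron. Then $\omega(h)=\sum_\sigma\omega(h|_\sigma)$, where $\sigma$ runs over the $n$-cells.*

*Proof.* The images of the cells are PL balls by Theorem 2.1. Successive coning gives a PL homeomorphism $P\to Q$ with the same effect on cells. We may thus assume that $P=Q$ and that $h$ preserves every cell.

Choose a barycentric subdivision of $P$. A homeomorphism $g$ of a cell $\tau$, fixing $\partial\tau$, extends to $P$ by successive coning. By induction over the skeleta, $h$ is a product of such extensions, so it suffices to check the formula for one of them. If $\dim\tau=n$, both sides are the class of $g$. Otherwise the extension is a join as in Lemma 4.1, both on $P$ and on each $n$-cell containing $\tau$, and all terms vanish. ∎

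A *chart* of a tame $n$-ball $B$ is a tame homeomorphism $t$ from a PL ball to $B$. Orient $B$, and hence the domain of each chart. A *marking* is an equivalence class of charts, where $t\sim t'$ if $\omega(t^{-1}t')=0$. The differences $t'-t=\omega(t^{-1}t')$ make the set of markings a torsor for $A_n/N$.

Suppose $B$ is a finite union of tame $n$-balls $B_i$ with disjoint interiors and markings $m_i$. Choose a triangulation $t$ of $B$ in which the $B_i$ are subcomplexes. By Theorem 2.1, $t$ and its restrictions $t_i$ are charts. Define the *sum* $m$ of the $m_i$ by
$$m-t=\sum_i(m_i-t_i).$$
Two triangulations have a common tame refinement, so Lemma 4.2 shows that $m$ is independent of $t$. Sums can be formed in stages. Reversing the orientation changes $\omega$ by an automorphism of $A_n/N$, so markings and their sums do not depend on the orientation.

### Bands

A *band* over a tame $(n-1)$-ball $\sigma$ is a set
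$$B=\{(y,x)\mid y\in\sigma,\ a(y)\leq x\leq b(y)\},$$
where $a,b$ are continuous and tame, and $a<b$ on the interior of $\sigma$. An *affine map* of bands is a tame homeomorphism $(y,x)\mapsto(g(y),f_y(x))$ with each $f_y$ affine.

Up to affine maps, a band is determined by $\sigma$ and the subset $\{a=b\}$. Thus every band is affinely equivalent to a *PL band* $\{0\leq x\leq\lambda(y)\}$, with $\sigma$ and $\lambda$ PL. It is also equivalent to a band $\{|x|\leq1-|y|+|y|\mu(y/|y|)\}$ over the unit disc. This last set is the unit ball of a continuous positively homogeneous gauge, so bands are tame balls.

**4.3 Lemma.** *All affine maps from PL bands to a band $B$ define the same marking.*

*Proof.* By passing to a common refinement of triangulations of the base, it suffices to prove $\omega(L)=0$ for the following maps $L$. The map $L$ is an affine map of PL bands, the height $\lambda$ of its source is linear on the simplices of a triangulation, and its base map takes these simplices onto polyhedra. We may assume $L$ is increasing on fibres.

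Cut both bands at half height. The half-bands over the simplices, with their faces, form a ball complex whose cells $L$ takes onto polyhedra. By Lemma 4.2, $\omega(L)$ is the sum of its values on the two halves. The PL maps $x\mapsto2x$ and $x\mapsto2x-\lambda(y)$ identify the restriction to each half with $L$ itself. Hence $\omega(L)=2\omega(L)$. ∎

We call this the *standard marking*. Affine maps preserve it. If the base is subdivided into balls, it is the sum of the standard markings over the pieces.

A *fibred map* is a tame homeomorphism $u(y,x)=(y,f_y(x))$ between bands over the same base. Let $\langle u\rangle\in A_n/N$ be the value of $\omega$ on $u$, read in standard charts.

**4.4 Lemma.** *The element $\langle u\rangle$ is a sum of classes of shears, and it vanishes if $u$ is piecewise affine. Consequently, if a continuous section cuts a band into two bands, the standard marking is the sum of their standard markings.*

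*Proof.* Subdivide the base and apply affine maps. We may then assume that $u$ is an increasing self-map of a convex PL band over a simplex. It fixes the top and bottom, and moves points of the side faces vertically. Hence $Cu$ also moves points vertically, and $u\circ(Cu)^{-1}$ is a shear. This shear is piecewise affine if $u$ is, and then Lemma 3.1 applies.

For the last statement, stack standard charts of the two smaller bands over a common chart of the base. The result differs from a standard chart by a piecewise affine fibred map. ∎

## 5 Comparisons Between Directions

A *$v$-band* is a band in $\mathbb R^n$ with fibres parallel to $v$. A *$v$-decomposition* of a tame $n$-ball $B\subseteq\mathbb R^n$ expresses it as a finite union of $v$-bands with disjoint interiors.

Such a decomposition exists whenever $\partial B$ lies in the union of a compact tame set $W$ for which $v$ is good and the preimage of a lower-dimensional tame subset of $\mathbb R^n/v$. To see this, triangulate the base so that the latter subset misses the open top simplices and $W$ is a union of disjoint continuous graphs over each of them. These graphs extend to the closed simplices. The interiors of the resulting bands miss $W$.

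Two $v$-decompositions have a common refinement, obtained by subdividing bases and cutting along sections. By Section 4, the sum of the standard markings is therefore a well-defined marking $\beta_v(B)$. It is additive in $B$.

**5.1 Definition.** A fibred map $(y,f_y(x))$ over $\sigma\subseteq\mathbb R^{n-1}$ is *regular* if there is a tame function $\tilde f(y,x,z)$ with the following property. For $(y,x)$ outside a tame subset of the band with finite fibres over $\sigma$, the germ of $\tilde f(y,x,\cdot)$ at $0\in\mathbb R^{n-1}$ is nonsingular, and it equals $f_{y+z}(x)$ wherever the latter is defined.

Note that the condition includes the fibres over $\partial\sigma$. The goal of this section is the following.

**5.2 Theorem.** *If $\langle u\rangle=0$ for every regular fibred map $u$, then $N=A_n$.*

We assume this hypothesis for the rest of the section.

**5.3 Lemma.** *The marking $\beta_v(B)$ does not depend on $v$, whenever it is defined.*

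*Proof.* By additivity, it suffices to show that if $B$ is a $w$-band, then $\beta_v(B)=\beta_w(B)$ for all $v$ outside a set of lower dimension.

Let $Y\subseteq\mathbb R^n/w$ consist of the boundary of the base and the singular points of the two bounding functions. Choose $v$ good for $\partial B$, with image good for $Y$. Take linear coordinates $(s,a,b)\in\mathbb R^{n-2}\times\mathbb R^2$ with $v=\partial_a$ and $w=\partial_b$. Add to $Y$ the zeros of $\partial_a\psi$, for both bounding functions $\psi$. Since $\partial B$ contains no $v$-segment, the closed set $Y$ is still finite in each line $s=\text{const}$.

Cut the base into bands $\sigma=\{\alpha(s)\leq a\leq\alpha'(s)\}$ whose interiors miss $Y$. Over $\sigma$, each $\psi$ is strictly monotone in $a$. On boundary fibres this follows from continuity and the absence of $v$-segments.

The part of $B$ over $\sigma$ is the difference of two sets $\{-M\leq b\leq\psi(s,a)\}$. Suppose $\psi$ increases in $a$, the other case being symmetric. Put $\gamma(s)=\psi(s,\alpha(s))$ and $\gamma'(s)=\psi(s,\alpha'(s))$. Such a set is then the union of
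$$R=\{-M\leq b\leq\gamma(s)\}\quad\text{and}\quad R'=\{\gamma(s)\leq b\leq\psi(s,a)\}.$$
All of these sets have both $v$- and $w$-decompositions, so it suffices to treat $R$ and $R'$.

The set $R$ has a chart with domain $\{0\leq a\leq\lambda(s),\ 0\leq b\leq1\}$ which is affine in both directions. Likewise $R''=\{\gamma(s)\leq b\leq a\leq\gamma'(s)\}$ has such a chart, with domain $\{0\leq b\leq a\leq\lambda(s)\}$. So the two markings agree on $R$ and on $R''$. Finally, $(s,a,b)\mapsto(s,\psi(s,a),b)$ takes $R'$ to $R''$. It is an affine map of $w$-bands and a regular fibred map of $v$-bands, so it preserves both markings. ∎

Write $\beta(B)$ for this common marking.

Let $X\subseteq\mathbb R^{2n}$ be a tame $n$-ball, and let $\mathcal V$ be the space of polynomials of degree at most $n$ on $\mathbb R^{2n}$. Call $\varphi\in\mathcal V^n$ *finite* if $\varphi:X\to\mathbb R^n$ has finite fibres. In that case, lifting a suitable triangulation of $\varphi(X)$ cuts $X$ into tame balls $X_i$ on which $\varphi$ is injective. Let $\beta(\varphi)$ be the sum of the pullbacks of the markings $\beta(\varphi(X_i))$. By additivity, this marking of $X$ is independent of the $X_i$.

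**5.4 Lemma.** *Let $\varphi$ be finite. For $v\in\mathbb R^n$ outside a tame set of lower dimension, and then for $p\in\mathcal V$ outside a tame set of lower dimension, the map $\varphi'=\varphi+pv$ is finite and $\beta(\varphi')=\beta(\varphi)$.*

*Proof.* Let $W\subseteq X$ consist of the boundary, the singular points of $X$, and the critical points of $\varphi$. It is closed and has dimension less than $n$. Choose $v$ good for $\varphi(W)$. In suitable coordinates $\varphi=(\pi,x)$ and $\varphi'=(\pi,q)$, with $q=x+p$. The fibres of $\pi$ have dimension at most one, and they meet $W$ in finite sets.

Consider tuples $(q,y,c,z_0,\dots,z_n)$ in which the $z_i$ are distinct points of $\pi^{-1}(y)$ with $q(z_i)=c$. Since $\mathcal V$ interpolates at any $n+1$ points, these tuples form a set of dimension at most $\dim\mathcal V+n$. If $(\pi,q)$ is not finite, the fibre over $q$ has dimension at least $n+1$. So $\varphi'$ is finite for $p$ outside a set of lower dimension.

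For such $p$, add to $W$ the points where $q$ has zero derivative along the fibre of $\pi$. Then $W$ is still closed and finite in each fibre. Cut $\varphi(X)$ into $v$-bands whose interiors miss $\varphi(W)$. Over each interior $\varphi$ is a trivial covering, and its sheets extend over the closed band.

On each closed sheet, $q$ is strictly monotone along fibres. On boundary fibres this follows from continuity and finiteness. Thus $\varphi'\varphi^{-1}$ is a fibred map on each sheet. It is regular because $W$ is finite in every fibre, so it preserves the standard marking. ∎

*Proof of Theorem 5.2.* Let $h\in G_n$ be supported in a cube $Q$, and let $X$ be the graph of $h|_Q$. The two projections $\varphi_0,\varphi_1:X\to Q$ are homeomorphisms, and $\beta(Q)$ is represented by the identity chart. So $[h]\in N$ if $\beta(\varphi_0)=\beta(\varphi_1)$.

Only countably many sets can be defined without parameters from the field operations, $X$ and its singular set. Choose $(v_1,\dots,v_n,\psi)\in(\mathbb R^n)^n\times\mathcal V^n$ outside all such sets of lower dimension. Write $\psi=\varphi_0+\sum p_iv_i$. Then $(v_1,p_1,\dots,v_n,p_n)$ is generic in the same sense, so Lemma 5.4 applies at each of the $n$ steps from $\varphi_0$ to $\psi$. Hence $\beta(\varphi_0)=\beta(\psi)$. In the same way $\beta(\varphi_1)=\beta(\psi)$. ∎

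## 6 Regular Families are Negligible

We now work in $\mathbb R_{\mathrm{an}}$. For $n\geq2$ take $N=P_n+\Sigma A_{n-1}$. We also allow $n=1$, in which case $N$ is generated by the classes of the $u_k$ and their mirror images.

A *family* consists of a bounded, locally closed set $U\subseteq\mathbb R^{n-1}$, continuous functions $a\leq b$ on $U$, and a continuous function $f_y(x)$ that is strictly increasing in $x\in[a(y),b(y)]$. All the data are subanalytic.

Put $U^+=\{a<b\}$. Choose a continuous subanalytic $\lambda\geq0$ on the closure of $U^+$ that is positive exactly on $U^+$. Affine changes of source and target make $f_y$ a homeomorphism of $[0,\lambda(y)]$. Triangulate the closure compatibly with $U^+$. We obtain a fibred map over each $(n-1)$-simplex, and we let $\langle f\rangle$ be the sum of their classes. For $n=1$, we simply take the class of the normalized map, extended by the identity.

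By Section 4, or by Lemma 3.1 when $n=1$, the class $\langle f\rangle$ depends only on $U^+$ and the normalized maps $[0,1]\to[0,1]$. It is additive under composition, and under cutting along a continuous section between $a$ and $b$.

Call $f$ *negligible* if every restriction of it, to a locally closed subset of $U$ and a continuously varying subinterval, has class zero. This property is preserved by composition, inversion and reflection. It can be checked after cutting along sections, and on a finite cover of $U$ by relatively closed sets.

### Three Kinds of Negligible Family

**6.1 Lemma.** *Families of Möbius maps are negligible. So are the increasing maps $\pm x^k$, for $k\in\mathbb Q^\times$, on subintervals of $[0,\infty)$ where they are finite.*

*Proof.* A normalized Möbius map $m$ is multiplication by a positive number in the coordinate $x/(1-x)$. Squaring this coordinate conjugates $m$ to $m^2$, so $\langle m\rangle=2\langle m\rangle$.

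It remains to treat $x^k$ with $k>0$. Its class on $[a,b]$ is the difference of its classes on $[0,b]$ and $[0,a]$. On these intervals the normalized map is always $u_k$, so for $n=1$ we are done.

For $n\geq2$, subdivide until the base is a simplex and $\lambda$ is affine, with values $0$ or $1$ at the vertices. If exactly one vertex has $\lambda=1$, the fibred map is a join, and Lemma 4.1 applies. If two vertices have $\lambda=1$, the map commutes with translation along the edge between them. It is then an affine map of bands in that direction, and Lemma 4.3 applies. ∎

**6.2 Lemma.** *Suppose $\partial_xf_y(x)=\gamma(y)H(\psi(y),x)$, where $\psi$ is continuous and subanalytic, and $H$ is analytic and nowhere zero near a compact set containing all the points $(\psi(y),x)$. Then $f$ is negligible.*

*Proof.* The hypothesis passes to restrictions, so it suffices to show that $\langle f\rangle=0$. Cut the interval into many equal pieces. The normalized map on a piece $[a,a+\varepsilon]$ is
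$$F(x)=\int_0^xH(\psi,a+\varepsilon t)\,dt\Big/\int_0^1H(\psi,a+\varepsilon t)\,dt .$$
For small $\varepsilon$ it is holomorphic on $|x|<5$ and analytic in $(\psi,a,\varepsilon)$. At $\varepsilon=0$ it is the identity.

Consider the Banach space of bounded holomorphic functions on $|x-\frac12|<1$ that are real on the real axis. For small $S$ in this space, let $\phi$ be the map with Schwarzian derivative $S$ that fixes $0,\frac12,1$. It depends analytically on $S$. Its normalized halves
$$\phi^0(x)=2\phi(x/2),\qquad\phi^1(x)=2\phi((x+1)/2)-1$$
are defined on the larger disc $|x-\frac12|<\frac32$. We solve
$$S=\operatorname{Schwarzian}(F\circ\phi^0\circ\phi^1).$$
The right side is analytic in all the data and vanishes at $\varepsilon=0$, $S=0$. Its derivative in $S$ there is
$$S\mapsto\tfrac14\big(S(x/2)+S((x+1)/2)\big),$$
which has norm at most $\frac12$. The implicit function theorem gives a solution for uniformly small $\varepsilon$. It is analytic near a compact set of parameters, so $\phi$ is a subanalytic family.

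We now have $\phi=m\circ F\circ\phi^0\circ\phi^1$ for a Möbius family $m$. Cutting at $\frac12$ gives $\langle\phi\rangle=\langle\phi^0\rangle+\langle\phi^1\rangle$. Hence $\langle F\rangle=-\langle m\rangle=0$. ∎

**6.3 Lemma.** *Let $\Psi$ be compact, and let $W(\psi,X,Y)$ be analytic and positive near $\Psi\times\{(0,0)\}$. There is $\delta>0$ such that, for continuous subanalytic functions $\psi(y)\in\Psi$ and $0\leq\alpha(y)\leq\delta^2$, the family*
$$f_y(\xi)=\xi\,W(\psi(y),\alpha(y)/\xi,\xi),\qquad\alpha(y)/\delta\leq\xi\leq\delta,$$
*is negligible. Here $f_y(0)=0$ when $\alpha(y)=0$.*

*Proof.* By compactness we may work near one value of $\psi$, say $0$. Multiply $f$ by a constant and rescale the variables. We may then assume that $W$ is as close as we like to $\frac1{10}$ on a large complex polydisc. The map $\Phi(\psi,X,Y)=(\psi,X/W,YW)$ has inverse $(\psi,XW',Y/W')$, where $W'$ is also close to $\frac1{10}$.

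Let $\mathfrak A$ be the Banach algebra of real power series that converge absolutely on the closed unit polydisc. Split it as $\mathfrak A_+\oplus\mathfrak A_0\oplus\mathfrak A_-$, according to the sign of $j-i$ in $X^iY^j$. Composition with $\Phi$ multiplies $X^iY^j$ by $W^{j-i}$, so it maps $\mathfrak A_+$ to $\mathfrak A$ with norm less than $\frac12$. The same holds for $\Phi^{-1}$ on $\mathfrak A_-$. A Neumann series therefore solves
$$(L\circ\Phi-L)+(M-M\circ\Phi^{-1})-C=-\log W,\qquad(L,C,M)\in\mathfrak A_+\oplus\mathfrak A_0\oplus\mathfrak A_- .$$

Put $\Lambda=L+M\circ\Phi^{-1}$ and $\phi_y(\xi)=\xi\exp\Lambda(\psi,\alpha/\xi,\xi)$. For small $\delta$, both $f$ and $\phi$ are increasing, $f(\xi)\leq\xi$, and $\phi\circ f=e^C\phi$. The factor $e^C$ depends only on $\psi$ and $XY=\alpha$. So on any subinterval $[a,b]$,
$$\langle f|_{[a,b]}\rangle=\langle\phi|_{[a,b]}\rangle-\langle\phi|_{[f(a),f(b)]}\rangle=\langle\phi|_{[f(b),b]}\rangle-\langle\phi|_{[f(a),a]}\rangle .$$
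The interval $[f(b),b]$ is degenerate where $b=0$. Over $\{b>0\}$, Lemma 6.2 applies to it in the variable $\xi/b$, with parameters $(\psi,\alpha/b,b)$. The same holds for $a$, so both terms vanish. ∎

### Regular Families

**6.4 Theorem.** *An increasing regular fibred map is negligible.*

*Proof.* Let $f$ be the family and $\sigma$ its base. Suppose $f$ is negligible over $\sigma\setminus Z$, where $Z$ is closed and subanalytic. This holds vacuously for $Z=\sigma$. We show that $Z$ can be replaced by a closed set $Z'$ of smaller dimension, and the theorem follows by induction.

*Step 1: preparation.* Apply Lemma A.3 to $\tilde f(y,x,z)$, for $y\in Z$. Piecewise in $(y,x)$ we obtain
$$f_{y+z}(x)=f_y(x)+F(\chi(y,x),z/r(y,x)),\qquad|z|\leq r(y,x),$$
wherever the left side is defined. Here $\chi$ is bounded and $F(\cdot,0)=0$. Next apply Theorem A.1 to $f$, $\partial_xf$, $\chi$ and $r$.

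After removing a closed set $Z'$ of smaller dimension, $Z$ is a disjoint union of relatively open cells $S$. Over each $S$, continuous sections cut the fibre into intervals on which these functions are prepared. We may assume that all the functions of $y$ chosen below are continuous on $S$.

Fix one interval. After reflecting if necessary, we use the notation $\xi\in(\alpha,1)$ and $\Theta=(\psi,\alpha/\xi,\xi)$ of A.2. We may assume that either $\alpha>0$ on $S$ or $\alpha=0$ on $S$. The change of variable from $x$ to $\xi$ is negligible by Lemma 6.1. We have
$$f_y=F_0(\Theta),\qquad\xi\,\partial_\xi f_y=\gamma(y)\,\xi^k\,U(\Theta),\qquad r=r_0(y)\,\xi^l\,U_1(\Theta),$$
where $U,U_1$ are units and $\gamma,r_0\neq0$.

Take $\nu\geq\max(0,l,l+k)$ and $\rho=|r_0|\min(1,|\gamma|)$, and adjoin $\rho/r_0$ and $\rho/(r_0\gamma)$ to $\psi$. Since $\chi$ is an analytic function of $\Theta$ and $F(\cdot,0)=0$, we get
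$$f_{y+z}=f_y+\gamma(y)\,\xi^k\,E\big(\Theta,\ z/(\rho(y)\xi^\nu)\big),\qquad E(\cdot,0)=0. \tag{6.5}$$
Here $E$ is analytic near $\overline{\Theta}\times\{0\}$, where $\overline\Theta$ is the closure of the image of $\Theta$. The formula holds when the last argument is smaller than a fixed constant.

The cell $S$ is closed in $\sigma\setminus Z'$, so the Tietze theorem gives a subanalytic retraction of $\sigma\setminus Z'$ onto $S$. Write a point of $\sigma\setminus Z'$ as $y+z$, where $y\in S$ is its image. Let $T$ be the closed neighbourhood of $S$ defined by $|z|\leq\varepsilon(y)$. We may take the positive continuous function $\varepsilon$ as small as we wish. In particular $T\cap Z=S$.

*Step 2: the range $\alpha/\delta\leq\xi\leq\delta$.* Take $\delta$ small. By compactness of $\overline\Theta$, after passing to a finite closed cover of the base, all our analytic functions are given on this range by power series centred at a point $(\psi_0,0,0)\in\overline\Theta$. Write $U=\sum U_{ij}(\psi)X^iY^j$, with $U_{00}\neq0$.

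For fixed $y$, the function $f_y=F_0(\Theta)$ is a convergent Laurent series in $\xi$. So $\xi\partial_\xi f_y$ has no constant term. If $k$ were zero, that term would be $\gamma\sum U_{ii}(\psi)\alpha^i$, which is nonzero for small $\delta$. Hence $k\neq0$, and termwise integration gives
$$f_y=\gamma_0(y)+\gamma(y)\,\xi^k\,V(\Theta),\qquad V=\sum_{k+j-i\neq0}\frac{U_{ij}(\psi)}{k+j-i}X^iY^j .$$
The function $V$ is a unit.

Put $\alpha'=\alpha$ if $\alpha>0$, and $\alpha'=|z/\rho|^{1/(\nu+1)}$ if $\alpha=0$. In both cases $z/(\rho\xi^\nu)=\zeta\cdot(\alpha'/\xi)^\nu$, where $\zeta$ is continuous on $T$ and vanishes on $S$. So for small $T$, the sum $V+E$ is an analytic unit in $(\psi,\zeta,\alpha'/\xi,\xi)$. By (6.5), $f_{y+z}$ is the composite of $\xi\mapsto\xi|V+E|^{1/k}$, a power map and an affine map. After decreasing $\delta$, Lemmas 6.1 and 6.3 show that it is negligible on $\alpha'/\delta\leq\xi\leq\delta$.

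*Step 3: the ends.* On the range $\xi\geq\delta$, differentiate (6.5). For small $T$, Lemma 6.2 applies with parameters $(\psi,\alpha,z/\rho)$. If $\alpha>0$, it also applies on $\alpha\leq\xi\leq\min(\alpha/\delta,1)$, in the variable $\xi/\alpha$ and with parameters $(\psi,\alpha,\zeta)$.

*Step 4: the gaps.* Truncate the endpoints of all these ranges to the actual fibres over $T$. We obtain finitely many continuously varying subintervals on which $f$ is negligible, and over $S$ they cover the fibre. The remaining gaps have length zero over $S$. They are thus families over $T\setminus S\subseteq\sigma\setminus Z$, and are negligible by hypothesis. So $f$ is negligible over $T$.

Finally, $\sigma\setminus Z'$ is covered by the sets $T$ and one further relatively closed set that misses $Z$. ∎

**6.6 Corollary.** *In $\mathbb R_{\mathrm{an}}$ we have $A_1\cong\mathbb Q_{>0}\times\mathbb Q_{>0}$, and $A_n=P_n$ for $n\geq2$.*

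*Proof.* For $n=1$, Theorem 6.4 says that $A_1$ is generated by the $u_k$ and their mirror images. An element of $G_1$ has a right and a left Puiseux exponent at each point, and almost all of these equal $1$. Their products over all points give a homomorphism $G_1\to\mathbb Q_{>0}^2$. It takes $u_k$ to $(k,1)$ and its mirror image to $(1,k)$. Since $u_ku_l=u_{kl}$, it induces an isomorphism on $A_1$.

For $n\geq2$, Theorems 5.2 and 6.4 give $A_n=P_n+\Sigma A_{n-1}$. Lemma 3.3 gives $\Sigma A_1=0$, and $\Sigma P_{n-1}\subseteq P_n$. The result follows by induction. ∎

## 7 Simplicity of Subanalytic Homeomorphism Groups

It remains to study $P_n$. The o-minimal structure is again arbitrary.

### Level-Preserving Homeomorphisms

**7.1 Lemma.** *Let $n\geq2$. A PL element of $G_n$ that preserves the first coordinate has class in $\Sigma P_{n-1}$.*

*Proof.* Consider PL families $h=(h_t)_{t\in\mathbb R}$ of homeomorphisms of $\mathbb R^{n-1}$ that have a common compact support and are constant near each of $t=\pm\infty$. Let $\lambda$ be a trapezoid function equal to $1$ on a large interval. Let $\kappa(h)$ be the class, modulo $\Sigma P_{n-1}$, of the homeomorphism with fibres $(h_t)_{\lambda(t)}$.

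The map $\kappa$ is a homomorphism, and it extends the class of a compactly supported family. It is invariant under conjugation by translations of $\mathbb R^{n-1}$. By Lemmas 3.1 and 3.2, it vanishes on two kinds of family:

1. PL families of shears in a fixed direction;
2. families $(y,z)\mapsto(y,g_{\mu(t,y)}(z))$ in affine coordinates, with $g$ and $\mu$ PL.

The second kind includes the constant families.

We claim that on either side of any time $t_0$, the germ of $h_th_{t_0}^{-1}$ is a product of families of these kinds. Granting this, let $h^\beta$ be $h$ stopped at time $\beta$. Then $\kappa(h^\beta)$ is locally constant in $\beta$, and so $\kappa(h)=0$.

To prove the claim, take $t_0=0$ and $h_0=\mathrm{id}$. Let $Z\subseteq\{0\}\times\mathbb R^{n-1}$ be the compact polyhedron of points near which $h|_{t\geq0}$ is not the identity. Triangulate so that $h$ is linear on simplices and $Z$ is a subcomplex. Let $\tau$ be a simplex of $Z$ of top dimension, and choose affine coordinates $(y,z)$ in which $\tau$ spans $\{z=0\}$.

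Near the interior of $\tau$, the map $h-\mathrm{id}$ is independent of $y$ and homogeneous in $(t,z)$. It vanishes near the points with $t=0$ and $z\neq0$. Hence
$$h_t(y,z)=\big(y+t\,b(z/t),\ g_t(z)\big)$$
there, for a compactly supported PL map $b$ and a compactly supported PL homeomorphism $g$.

Let $\eta(y)\geq0$ be PL and positive exactly on the interior of $\tau$, and put $\mu=\min(\max(t,0),\varepsilon\eta)$. Consider the two families
$$(y,z)\mapsto(y+\mu\,b(z/\mu),z)\quad\text{and}\quad(y,z)\mapsto(y,g_\mu(z)).$$
For small $\varepsilon$ the first is a product of families of shears, by changing one $y$-coordinate at a time. Their composite agrees with $h$ near the interior of $\tau$, and is the identity near each point of $\{t=0\}\setminus\tau$. Dividing $h$ by these composites, for all $\tau$, lowers $\dim Z$. When $Z$ is empty, the germ is trivial. ∎

### Conical Homeomorphisms

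Let $\mathcal C_n$ be the group of compactly supported homeomorphisms of $\mathbb R^n$ that restrict to $C^\infty$ diffeomorphisms of $\mathbb R^n\setminus0$ and are positively homogeneous of degree one near $0$. These need not be tame. By Lemma B.2, PL approximation nevertheless defines a homomorphism $\mathcal C_n\to P_n$. Let $E_n$ be its image.

We will use the following observation twice. Let $c_s$ be a smooth path of homogeneous diffeomorphisms of $\mathbb R^n\setminus0$ with $c_0=\mathrm{id}$. Cutting off its vector field gives a path in $\mathcal C_n$ with the same germs at $0$. By Lemma B.2, $c_1$ is therefore the germ of an element of $\mathcal C_n$ of class zero.

**7.2 Lemma.** *For $n\geq2$ we have $P_n=E_n+\Sigma P_{n-1}$.*

*Proof.* Let $h\in G_n$ be linear on the simplices of a triangulated cube that contains its support in the interior. After a linear conjugation, $f=x_1\circ h$ is nonconstant on every edge. Let $V$ be the set of vertices in the support of $h$.

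The set $\mathbb R^n\setminus V$ has a finite open cover by sets $O_i$, with vectors $v_i$ such that $\partial_{v_i}f=1$ on $O_i$. Indeed, take the open stars of the edges in the interior of the cube, and the complement of the support.

*Step 1: smoothing $f$.* Choose a compactly supported function $r\geq0$ that is smooth off $V$, equals $|x-q|$ near each $q\in V$, and is positive on the rest of the cube. Near $V$ the cover is conical. So there are compactly supported PL functions $\psi_i\geq0$ and a number $\varepsilon>0$ such that $\sum\psi_i\geq r$, and such that $O_i$ contains the closed ball of radius $\varepsilon r(x)$ about $x$ whenever $\psi_i(x)>0$.

For an even mollifier $\eta$ supported in the unit ball and a small $\delta$, put
$$\bar f(x)=\int f(x-\delta r(x)w)\,\eta(w)\,dw .$$
This function is conical in the sense of Appendix B. It equals $x_1$ outside the cube, it satisfies $\bar f-f=O(\delta r)$, and $\partial_{v_i}\bar f=1+O(\delta)$ on $\{\psi_i>0\}$. In particular it has no critical points off $V$.

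Let $f'$ be a sufficiently close PL approximation to $\bar f$ that agrees with it on $V$ and outside the cube. We claim that $f'=f\circ s$, where $s$ is a product of PL shears in various directions.

Choose $\delta'=O(\delta)$ with $|f'-f|\leq\delta'\sum\psi_i$. Let $f^{(j)}$ be $f$ plus the truncation of $f'-f$ at $\pm\delta'(\psi_1+\dots+\psi_j)$. The functions $f^{(j-1)}$ and $f^{(j)}$ agree outside $\{\psi_j>0\}$, and on that set both have derivative $1+O(\delta)$ along $v_j$. Matching their values on each $v_j$-segment of the set defines a PL shear $s_j$ with $f^{(j)}=f^{(j-1)}\circ s_j$. This proves the claim.

*Step 2: removing the vertices.* Fix $q\in V$, and let $\varphi(x)$ be the homogeneous function equal to $\bar f(q+x)-f(q)$ for small $x$. Zero is a regular value of $\varphi|_{S^{n-1}}$, so $D=S^{n-1}\cap\{\varphi\geq0\}$ is a smooth manifold.

Take a fine smooth triangulation of $S^{n-1}$, of bounded thickness, in which $D$ and $\partial D$ are full subcomplexes. By Lemma B.1 we can choose $f'$ near $q$ by interpolating $\varphi$ linearly on the associated fan. The link of $q$ in $\{f'\geq f(q)\}$ is then the given triangulation of $D$. But $f'=x_1\circ hs$, so this link is a PL ball. A smooth manifold that is smoothly triangulated by a PL ball is diffeomorphic to a disc [Mun60, HM74].

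By the smooth disc theorem, there is an isotopy $g^t$ of $S^{n-1}$ from the identity with $g^1(\{x_1\geq0\})=D$. Extend it radially. Then $\varphi\circ g^1=\mu x_1$, where $\mu$ is smooth, positive and homogeneous of degree zero. The path $c_t=\mu^{-t}g^t$ satisfies $\varphi\circ c_1=x_1$.

Apply the observation above at every $q\in V$. We obtain a conical homeomorphism $e_1$ of class zero such that $F=\bar f\circ e_1$ is a smooth submersion, equal to $x_1$ outside a compact set.

*Step 3: straightening $F$.* Write points as $(t,z)$, and flow along $\nabla F/|\nabla F|^2$ from the hyperplane $t=-R$, with $R$ large. This gives a diffeomorphism $\Phi$ with $F\circ\Phi=x_1$. It is the identity for $t\leq-R$ and for large $|z|$. For $t\geq R$ it has the form $(t,g(z))$, with $g$ compactly supported.

For $t\geq R$, replace $g$ by $g_{\lambda(t)}$. Here $\lambda$ is smooth and positive on $[R,R+1)$, equals $1$ near $R$, equals $R+1-t$ near $R+1$, and vanishes afterwards. The result $e_2$ is a translate of an element of $\mathcal C_n$, and $\bar f\circ e_1e_2=x_1$.

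Now choose close PL approximations $f'$ of $\bar f$ and $p$ of $e_1e_2$, as in Lemma B.1. Then $f'\circ p-x_1$ has small Lipschitz constant. So $s'=(f'\circ p,x_2,\dots,x_n)$ is a PL shear in the first coordinate, and $hsp\,(s')^{-1}$ preserves $x_1$. Lemmas 3.1 and 7.1 give $[h]+[e_2]\in\Sigma P_{n-1}$. ∎

**7.3 Theorem.** *For $n\geq2$ we have $P_n=E_n$. This group vanishes if the space of smooth pseudo-isotopies of $S^{n-1}$ is connected.*

*Proof.* We have $P_1=0$. By Lemma 7.2 and induction, the first statement follows if $\Sigma E_{n-1}\subseteq E_n$ for $n\geq3$.

Let $u\in\mathcal C_{n-1}$. Choose an even function $\lambda$ that is smooth off $0$, equals $|t|$ near $0$, increases strictly on $[0,1]$, and equals $1$ for $|t|\geq1$. Put
$$k(t,z)=(t,u_{\lambda(t)}^{-1}u(z)).$$
Near $(t,0)$ with $t\neq0$ the two cones cancel, and $k$ is the identity. Near $(0,z)$ with $z\neq0$ it equals $(t,u(z))$. Near the origin it is homogeneous. So $k\in\mathcal C_n$.

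Approximate $u$ by a PL map $p$ fixing $0$, and approximate $\lambda$ by linear interpolation. The same formula then gives a PL approximation to $k$, by Remark B.3. This approximation is conjugate to $p^\sharp$. Hence $[k]=-\Sigma[u]$ by Lemma 3.2.

For the second statement, let $e\in\mathcal C_n$. By the observation above, we may change $e$ by an element of class zero so that it preserves $|x|$ near $0$. Its restriction to a shell $\varepsilon\leq|x|\leq R$ is then a pseudo-isotopy of $S^{n-1}$. Join it to the identity through pseudo-isotopies that are products near both ends, and cone off the inner boundary. Lemma B.2 gives $[e]=0$. ∎

The space of pseudo-isotopies of $S^{n-1}$ is connected for $n=2$ by Smale [Sma59], for $n=3$ by Smale and Cerf [Cer68], and for $n\geq6$ by Cerf [Cer70]. Thus $P_n=0$ whenever $n\neq4,5$.

### The General Case

*Proof of Theorem 1.1.* The case $n=1$ follows from Corollary 6.6, since the products of Puiseux exponents also define a homomorphism on the group of the circle. In the other cases, Corollary 6.6 and Theorem 7.3 show that $G_n$ is perfect. It is then simple by Lemma 2.2.

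Now consider a nontrivial normal subgroup of the group of $S^n$. One of its elements displaces an open round ball $B$. The argument of Lemma 2.2(3) and the perfectness of $G_n$ show that the subgroup contains every element compactly supported in $B$. Conjugating by Möbius maps, it contains every element that is the identity on some nonempty open set. By Lemma 2.2(1), applied in a stereographic chart, every orientation-preserving subanalytic homeomorphism is a product of two such elements. ∎

*Proof of Theorem 1.2.* Let $N_n\subseteq A_n$ be generated by $P_n$ and the classes of shears. Clearly $N_1=A_1$. If $N_{n-1}=A_{n-1}$, then $N_n$ contains $\Sigma A_{n-1}$, and Lemma 4.4 and Theorem 5.2 give $N_n=A_n$. By Lemma 2.2, the normal subgroup generated by the shears contains all commutators. This proves the first statement, and the second follows because $P_n=0$ for $n\neq4,5$. ∎

**7.4 Remark.** Theorem 1.2 applies to semialgebraic homeomorphisms. We do not know whether their group is simple, since the functions constructed in Lemmas 6.2 and 6.3 need not be algebraic.

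## A Preparation Lemmas

**A.1 Theorem** (Parusiński [Par94], Lion–Rolin [LR97]; see [CM11] for this form). *Consider finitely many subanalytic functions on a subanalytic subset of $\mathbb R^m\times\mathbb R$. The subset has a cell decomposition with the following property. On each cell $C=\{y\in S,\ a_0(y)<x<a_1(y)\}$ there is a subanalytic function $\theta(y)\notin(a_0(y),a_1(y))$ such that each given function has the form*
$$c(y)\,|x-\theta(y)|^r\,U(\mu(y,x)).$$
*Here $\mu$ is a bounded map with components $c_j(y)|x-\theta(y)|^{r_j}$, the functions $c,c_j$ are subanalytic, the exponents are rational, and $U$ is analytic and nowhere zero near the closure of $\mu(C)$.*

**A.2 Convention.** Suppose $\theta\leq a_0$ and $a_1<\infty$. Let $q$ be a common denominator of the exponents, and put
$$\xi=\left(\frac{x-\theta}{a_1-\theta}\right)^{1/q}.$$
This variable ranges over an interval $(\alpha(y),1)$. A bounded monomial $c(y)\xi^k$ is a bounded function of $y$ times $\xi^k$ if $k\geq0$, and times $(\alpha/\xi)^{-k}$ if $k<0$.

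Thus, for a suitable bounded subanalytic map $\psi(y)$ and $\Theta=(\psi,\alpha/\xi,\xi)$, each given function has the form $c(y)\xi^kU(\Theta)$. Each bounded one has the form $F(\Theta)$. Both $U$ and $F$ are analytic near the closure of $\Theta(C)$, and $U$ is a *unit*, meaning that it has no zeros there.

The next lemma is close to the parametric results of Kaiser [Kai16]. We include a proof of the form that we need.

**A.3 Lemma.** *Let $g(w,z)$ be subanalytic, with $w\in\Omega$ and $z\in\mathbb R^m$. Suppose each $g(w,\cdot)$ is analytic near $0$. Then $\Omega$ is a finite union of subanalytic sets on each of which*
$$g(w,z)=g(w,0)+F(\chi(w),z/r(w))\qquad\text{for }|z|\leq r(w).$$
*Here $r>0$ and $\chi$ are subanalytic, $\chi$ is bounded, $F$ is analytic near $\overline{\operatorname{im}\chi}\times\{|z|\leq1\}$, and $F(\cdot,0)=0$.*

*Proof.* It suffices to obtain an equality of germs at $z=0$, with $F$ analytic near $\overline{\operatorname{im}\chi}\times\{0\}$. We can then replace $r$ by $\varepsilon r$ for a small subanalytic function $\varepsilon(w)$, and adjoin $\varepsilon$ to $\chi$. We use induction on $m$, the case $m=0$ being trivial.

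Write $z=(t,tu)$ with $t>0$. Apply Theorem A.1 in $t$ to $g(w,t,tu)-g(w,0)$, on the set where both this function and $t$ are bounded by $1$. On the cells of the form $0<t<b(w,u)$, it is an analytic function of bounded monomials in $|t-\theta|$.

If $\theta=0$, these monomials are bounded functions of $(w,u)$ times nonnegative powers of $t/b$. If $\theta\neq0$, shrink $b$ below $|\theta|/2$. They are then bounded functions times powers of $1-(b/\theta)(t/b)$. In either case
$$g(w,t,tu)-g(w,0)=G\big(\psi(w,u),(t/b(w,u))^{1/q}\big),$$
with $\psi$ bounded and $G$ analytic near $\overline{\operatorname{im}\psi}\times\{0\}$.

Choose $u_0(w)$ subanalytically, so that near $u_0(w)$ one such formula holds and $\psi(w,\cdot)$ and $b(w,\cdot)$ are analytic. Apply the inductive hypothesis at $u_0$ to $\psi$ and to $b/b(w,u_0)$. The right side becomes
$$G'(\chi(w),v,T^{1/q}),\qquad v=\frac{u-u_0(w)}{r'(w)},\quad T=\frac t{b(w,u_0(w))}.$$
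After a finite partition, $G'$ is a convergent power series in all its variables.

The left side is a power series in $T$ and $Tv$ without constant term. So the coefficient of $v^\mu T^j$ in $G'$ vanishes at $\chi(w)$ unless $j$ is an integer with $j\geq\max(|\mu|,1)$. Delete the other terms. What remains is a convergent series in $\chi$, $T$ and $Tv$.

For small $r(w)$, both $T$ and $Tv$ are linear in $z/r(w)$ with bounded subanalytic coefficients, and we adjoin these coefficients to $\chi$. The required identity holds near $0$ on an open cone, and hence as an identity of germs. ∎

## B Approximation Lemmas

We say that maps $p_i$ *converge* to $e$ if the differences $p_i-e$ vanish outside a fixed compact set and their Lipschitz constants tend to zero. Let $\mathcal L$ be the set of compactly supported bi-Lipschitz homeomorphisms of $\mathbb R^n$ that are limits of PL maps. By adding small PL bumps, we can make the approximations exact on any given finite set.

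A map $c:\mathbb R^n\to\mathbb R^m$ is *conical* if it is affine outside a compact set, it is $C^\infty$ outside a finite set $V$, and $c(q+x)-c(q)$ is positively homogeneous of degree one for $q\in V$ and small $x$.

**B.1 Lemma.** *Let $c$ be conical.*

1. *The map $c$ is a limit of PL maps $c_i$. Near each $q\in V$, these may be taken to be the linear interpolations on any sequence of simplicial fans with mesh tending to zero and thickness bounded below.*
2. *Suppose PL maps $p_i$ converge to $e\in\mathcal L$ and agree with $e$ on $e^{-1}(V)$. Then $c_i\circ p_i$ converges to $c\circ e$.*

*Proof.* A map that is smooth on each simplex of a triangulation is a limit of its linear interpolations on fine subdivisions of bounded thickness. This is Whitehead's secant approximation [Mun66, §9]. By homogeneity it also applies to fans.

Let $P$ be such an interpolation near $q$, and let $\beta$ be a smooth bump function at $q$. Since $|P-c|\leq\operatorname{Lip}(P-c)\,|x-q|$, the map $c+\beta(P-c)$ is close to $c$. Make this change at each $q$. The resulting map is PL near $V$ and smooth on the simplices of a triangulation, and secant approximation gives (1).

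For (2), it is enough to compare $c\circ p_i$ with $c\circ e$. We have
$$|p_i(x)-e(x)|\leq\varepsilon_i\min(1,\operatorname{dist}(e(x),V)),\qquad\varepsilon_i\to0.$$
Near $V$ the derivative $Dc$ is homogeneous of degree zero, and away from $V$ it is uniformly continuous. So $Dc\circ p_i\to Dc\circ e$ uniformly, and the chain rule gives the result. ∎

**B.2 Lemma.** *For $e\in\mathcal L$, all sufficiently close PL approximations are homeomorphisms with the same class $[e]\in P_n$. This class is locally constant on $\mathcal L$. If $c\in\mathcal L$ is conical, then $ce\in\mathcal L$ and $[ce]=[c]+[e]$.*

*Proof.* A small Lipschitz perturbation of a bi-Lipschitz homeomorphism is again one. If $p$ and $p'$ are close approximations to $e$, then $p'p^{-1}-\mathrm{id}$ is a contraction. Changing one coordinate at a time writes $p'p^{-1}$ as a product of $n$ PL shears in the coordinate directions. So $[p]=[p']$ by Lemma 3.1. Local constancy follows, and the last statement follows from Lemma B.1(2). ∎

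**B.3 Remark.** The same estimate gives the approximation used in Theorem 7.3. Suppose PL maps $p$ converge to $u\in\mathcal C_{n-1}$ with $p(0)=0$, and let $\lambda_1$ be linear interpolations converging to $\lambda$. Then $p^{-1}$ converges to $u^{-1}$. Also $p(z)/\lambda_1(t)$ differs from $w=u(z)/\lambda(t)$ by a uniformly small multiple of $|w|$. The partial derivatives of $u_{\lambda(t)}^{-1}u(z)$ are
$$Du^{-1}(w)\,Du(z)\qquad\text{and}\qquad\lambda'(t)\big(u^{-1}(w)-Du^{-1}(w)\,w\big).$$
The last factor vanishes for large $w$. Both expressions are therefore uniform limits of the corresponding expressions for $p$ and $\lambda_1$.
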